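\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scX}{\mathscr{X}}
\def\gg{\mathfrak{g}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
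\DeclareMathOperator{\Jacq}{Jacq}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of Hill's theorems on completed cohomology
and eigenvarieties in small dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Hill expressed the first completed cohomology of a simple, simply connected
group in terms of its congruence kernel.
He verified Emerton's criterion in dimension $1$ and, when the congruence
kernel is finite, a weak form of it in dimension $2$.
We give a short proof of these results.
Characters of the congruence kernel are extended by the transfer, one prime
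at a time, and no second cohomology group of a level subgroup is computed.
We also show that the weak criterion already gives all of Emerton's
conclusions on eigenvarieties, because the trivial character has critical slope.
\end{abstract}

The following notation is fixed.
\begin{itemize}
\item
$k$ is a number field, $\A$ and $\A_f$ are its rings of ad\`eles and finite
ad\`eles, and $k_\infty=k\otimes_\Q\R$.
\item
$\gp$ is a finite prime of $k$ above the rational prime $p$, and $\A_f^\gp$
is the ring of finite ad\`eles away from $\gp$.
\item
$\gq$ is a variable finite prime of $k$, above the rational prime $q$.
\item
``Almost all'' means all but finitely many.
\end{itemize}

\section{Introduction and Statements of Results}

\subsection{Classical cohomology and eigenvarieties}

Let $\G/k$ be a non-trivial connected, simply connected, semi-simple group,
and let $K_\infty$ be a maximal compact subgroup of $\G(k_\infty)$.
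To a compact open subgroup $K_f\subset\G(\A_f)$ one attaches
\[
Y(K_f)=\G(k)\backslash\G(\A)/K_\infty K_f,
\qquad
\Gamma(K_f)=\G(k)\cap K_f .
\]
Choose a finite extension $E/k_\gp$ which splits $\G$.
The letter $W$ will denote an irreducible algebraic representation of $\G$
over $E$, with dual $\check W$ and associated local system $\cV_W$.
Compact open subgroups $K^\gp\subset\G(\A_f^\gp)$ are called \emph{tame levels}.
We put
\[
H^n_\cl(\G,W)=\varinjlim_{K_f}H^n(Y(K_f),\cV_W),
\qquad
H^n_\cl(K^\gp,W)=H^n_\cl(\G,W)^{K^\gp}.
\]

When discussing eigenvarieties, and only then, we suppose that $\G$ is
quasi-split over $k_\gp$, with Borel subgroup $\B$ and maximal torus
$\T\subset\B$.
Write $\psi_W$ for the highest weight of $W$, and $\hat T$ for the rigid space
of locally $k_\gp$-analytic characters of $\T(k_\gp)$.
Differentiation maps $\hat T$ to the dual $\check\gt$ of the Lie algebra of $\T$.
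The Hecke algebra of $K^\gp$ over $E$ factors as $\cH^\ram\otimes\cH^\sph$,
where the commutative algebra $\cH^\sph$ comes from the primes at which
$K^\gp$ is hyperspecial.

Let $\theta$ be a smooth character of $\T(k_\gp)$ and $\lambda$ a character of
$\cH^\sph$, both with values in $\bar E$.
The point $(\theta\psi_W,\lambda)$ of $\hat T\times\Spec\cH^\sph$ is
\emph{classical} if $(\theta,\lambda)$ has a non-zero eigenvector in the
unnormalized Jacquet module
$\Jacq_\B(H^n_\cl(K^\gp,\check W))\otimes_E\bar E$.
The Zariski closure of the classical points, for all $W$, is the
\emph{eigenvariety} $\Eig(n,K^\gp)$.

\subsection{Emerton's Criterion}

Emerton \cite{emerton} studies the eigenvariety through the completed
cohomology
\[
\tilde H^n(K^\gp,E)
=\Bigl(\varprojlim_s\varinjlim_{K_\gp}
H^n(Y(K_\gp K^\gp),\Z/p^s)\Bigr)\otimes_{\Z_p}E,
\qquad
\tilde H^n(\G,E)=\varinjlim_{K^\gp}\tilde H^n(K^\gp,E).
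\]
The first space is an admissible unitary Banach representation of $\G(k_\gp)$,
and is the space of $K^\gp$-invariants in the second.
Let $\gg$ be the Lie algebra of $\G(k_\gp)$ over $\Q_p$, and let the subscript
$\la$ denote locally $\Q_p$-analytic vectors.
There is a $\G(\A_f)$-equivariant spectral sequence
(Theorem 0.5 and \S2.2 of \cite{emerton})
\begin{equation}\label{specseq}
E_2^{i,j}=\Ext^i_\gg(\check W,\tilde H^j(\G,E)_\la)
\implies H^{i+j}_\cl(\G,W),
\end{equation}
with edge map
\begin{equation}\label{edge}
H^n_\cl(\G,W)\to\Hom_\gg(\check W,\tilde H^n(\G,E)_\la).
\end{equation}
The target of (\ref{edge}) consists of the linear maps
$\check W\to\tilde H^n(\G,E)$ which commute with some open subgroup of
$\G(k_\gp)$.
It is therefore unchanged if Lie algebras and analytic vectors are taken over
$k_\gp$, as they are in \cite{hill}.

\begin{definition}
\emph{Emerton's criterion} in dimension $n$ is the condition that (\ref{edge})
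be bijective for all $W$.
The \emph{weak criterion} of \cite{hill} makes one exception: for trivial $W$,
the map need only be injective, with a finite dimensional cokernel on which
$\G(\A_f)$ acts trivially.
\end{definition}

\subsection{Main Results}

Except in Theorem \ref{eigen}, we assume that $\G$ is simple over $k$
(not necessarily absolutely simple) and that $\G(k_\infty)$ is not compact.
Strong approximation (Theorem 7.12 of \cite{PR}) then says that $\G(k)$ is
dense in $\G(\A_f)$.
The completion $\tilde\G$ of $\G(k)$ with respect to its arithmetic subgroups
is an extension
\[
1\to\Cong(\G)\to\tilde\G\to\G(\A_f)\to1
\]
by a profinite group, the \emph{congruence kernel} (see \cite{serreCSP}).

Theorems \ref{crit1}, \ref{crit2}, \ref{mainA} and \ref{mainB} below are due to
Hill. They are Theorems 2, 5, 6 and 7 of \cite{hill}, with the same hypotheses.

\begin{theorem}\label{crit1}
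For $n=1$, the edge map (\ref{edge}) is bijective for every $W$.
\end{theorem}

\begin{theorem}\label{crit2}
Suppose that $\Cong(\G)$ is finite.
Then $\G$ satisfies the weak criterion for $n=2$.
\end{theorem}

The next theorem turns these into statements about eigenvarieties.

\begin{theorem}\label{eigen}
Let $\G$ be a non-trivial connected, simply connected, semi-simple group,
quasi-split over $k_\gp$, which satisfies the weak criterion in dimension $n$.
\begin{enumerate}
\item
$\Eig(n,K^\gp)$ is finite over $\hat T$.
\item
Its fibres over $\check\gt$ are discrete.
\item
Each of its points $(\theta\psi_W,\lambda)$ of non-critical slope is classical.
\item
It carries a coherent sheaf of $\cH^\ram$-modules whose fibre at each such
point is dual to the $(\theta,\lambda)$-eigenspace in
$\Jacq_\B(H^n_\cl(K^\gp,\check W))$.
\end{enumerate}
\end{theorem}

These are the conclusions that Emerton draws from his full criterion
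(Theorem 0.7 of \cite{emerton}).
From the weak criterion, Hill obtains the first three, with one possible
exceptional point in the third.
He obtains all four under further hypotheses, which concern low degree
cohomology or cocompactness (Theorems 3 and 8 of \cite{hill}).

Behind Theorems \ref{crit1} and \ref{crit2} are the following two calculations,
of which the second is the substantial one.

\begin{theorem}\label{mainA}
$\tilde H^0(\G,E)$ is the trivial one-dimensional representation of $\G(\A_f)$.
\end{theorem}

\begin{theorem}\label{mainB}
There is a $\G(\A_f)$-equivariant isomorphism
\[
\tilde H^1(\G,E)\cong\Hom_\cts(\Cong(\G),E)_\sm .
\]
Here $\G(\A_f)$ acts by $(g\phi)(c)=\phi(\tilde g^{-1}c\tilde g)$, for any lift
$\tilde g\in\tilde\G$ of $g$, and $\sm$ denotes the vectors fixed by some tame
level.
\end{theorem}

Theorems \ref{crit1}--\ref{mainB} are proved in that order in
\S\S\ref{crit1proof}--\ref{mainBproof}.
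The last two of these sections are independent of the first three.

\subsection{Some History}

The first eigenvariety was the eigencurve of Coleman and Mazur
\cite{colemanmazur}, and the construction by completed cohomology is Emerton's
\cite{emerton,emertonJacq}.
Theorem \ref{mainB} is proved in \S\S7--8 of \cite{hill} by carrying an
inflation--restriction sequence with coefficients $\Z/p^s$ through three limits.
This requires control of $H^2(K^\gp,\Z/p^s)$.
The argument uses Hochschild--Serre spectral sequences, the K\"unneth formula,
the perfectness of almost all local factors of $K^\gp$, their Schur multipliers,
the derived functor $\varprojlim^1$, and the comparison of stable cohomology
with Lie algebra cohomology.
The metaplectic version of Hill and Loeffler (\S4.3 of \cite{hillloeffler})
also goes through universal central extensions.
We know of no other proof.

The proof in \S\ref{mainBproof} uses none of these tools.
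We take the limits first, which identifies $\tilde H^1(K^\gp,\Q_p)$ with the
space of $\Q_p$-valued characters of a single profinite group.
The map in Theorem \ref{mainB} is then restriction of characters.
It is easily seen to be injective, and this is all that Theorem \ref{crit2} needs.
For surjectivity we extend a given character over each prime $\gq$ by the
transfer, and multiply the kernels of these extensions together.
The product converges because arithmetic groups are finitely generated.
At primes $\gq\ne\gp$ above $p$, if there are any, we use Levi's theorem and the
fact that an extension of $p$-adic Lie groups is a Lie group.

Several of these ideas are old.
The use of the transfer on a central extension goes back to Schur.
Assembling an adelic splitting from local ones is familiar from the work of
Moore \cite{moore}.
The relation between completed cohomology in degree one and the congruence
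subgroup problem is also well known; see \cite{CE}.
The short arguments of \S\ref{crit1proof}, \S\ref{crit2proof} and
\S\ref{mainAproof} are Hill's, and are included to make the proof complete.
In \S\ref{eigenproof} we follow Emerton and Hill, and add one observation: the
trivial character has critical slope.
This is familiar for modular forms.
Here it replaces the whole of \S5 of \cite{hill}, which rests on the cohomology
of $S$-arithmetic groups and on the automorphic spectrum.

\section{Proof of Theorem \ref{crit1}}\label{crit1proof}

By Theorem \ref{mainA}, the bottom row of (\ref{specseq}) is
$E_2^{i,0}=H^i(\gg,W)$.
As $\gg$ is semi-simple, Whitehead's lemmas (\S7.8 of \cite{weibel}) give
\begin{equation}\label{whitehead}
H^i(\gg,W)=0
\quad\text{if $i\in\{1,2\}$, or if $W$ is non-trivial.}
\end{equation}
In dimension $1$ the kernel of the edge map is $E_2^{1,0}$, and its cokernel
embeds in $E_2^{2,0}$. Both groups vanish. \qed

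\section{Proof of Theorem \ref{crit2}}\label{crit2proof}

A finite group has no non-zero homomorphism to $E$, so $\tilde H^1(\G,E)=0$ by
Theorem \ref{mainB}.
Thus $E_2^{i,1}=0$ for all $i$.
Since also $E_2^{2,0}=0$, the edge map and the differential $d_3$ form an
equivariant exact sequence
\[
0\to H^2_\cl(\G,W)\to\Hom_\gg(\check W,\tilde H^2(\G,E)_\la)\to H^3(\gg,W).
\]
For non-trivial $W$ the last term vanishes by (\ref{whitehead}).
For trivial $W$ it is finite dimensional, and $\G(\A_f)$ acts on it through the
adjoint action of $\G(k_\gp)$.
This action is trivial, because a Lie algebra acts trivially on its own
cohomology and the algebraic group $\mathrm{Res}_{k_\gp/\Q_p}\G$ is connected.
\qed

\section{Proof of Theorem \ref{eigen}}\label{eigenproof}

Let $\rho$ be half the sum of the positive roots, and let $\slope(\theta)$ be
the rational weight which records the valuation of $\theta$.
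A character $\theta\psi_W$ has \emph{critical slope} if, for some simple root
$\alpha$, the weight
\[
s_\alpha(\psi_W+\rho)+\slope(\theta)+\rho
\]
lies in the $\Q_{\ge0}$-span of the positive roots.
Here all weights are restricted to the maximal split subtorus of $\T$.
This is Definition 4.4.3 of \cite{emertonJacq}; see also Definition 4.4 of
\cite{JNS}.
For the trivial character the displayed weight is $2\rho-\alpha$, the sum of the
positive roots other than $\alpha$.
Hence \emph{the trivial character has critical slope}.

Put $V=\tilde H^n(K^\gp,E)$.
Let $V_{W\text{-}\lalg}=\Hom_\gg(W,V_\la)\otimes W$ be its subspace of locally
$W$-algebraic vectors.
Let $J$ be the result of applying Emerton's Jacquet functor $\Jacq_\B$ to the
locally $k_\gp$-analytic vectors of $V$.
Superscripts will denote eigenspaces, taken after extending scalars.
We quote three results of Emerton, none of which assumes either criterion.
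\begin{itemize}
\item[(a)]
The functor $\Jacq_\B$ is left exact.
For $\pi$ smooth and admissible it sends $\pi\otimes W$ to the usual Jacquet
module of $\pi$ twisted by $\psi_W$
(see Proposition 4.3.6 of \cite{emertonJacq}).
\item[(b)]
If $\chi=\theta\psi_W$ has non-critical slope, then
$\Jacq_\B(V_{W\text{-}\lalg})^\chi=J^\chi$.
This is Theorem 4.4.5 of \cite{emertonJacq}, which applies because $V$ is unitary.
\item[(c)]
The pairs $(\chi,\lambda)$ with $J^{\chi,\lambda}\ne0$ are the points of a
Zariski closed subspace $\scX\subset\hat T\times\Spec\cH^\sph$, which is finite
over $\hat T$ and has discrete fibres over $\check\gt$.
It carries a coherent sheaf $\scM$ of $\cH^\ram$-modules whose fibre at
$(\chi,\lambda)$ is dual to $J^{\chi,\lambda}$
(2.3.3 of \cite{emerton}).
\end{itemize}

Taking $K^\gp$-invariants is exact on smooth representations, so the weak
criterion gives an exact sequence
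\[
0\to H^n_\cl(K^\gp,\check W)\otimes W\to V_{W\text{-}\lalg}\to Q\to0,
\]
where $\G(k_\gp)$ acts trivially on the finite dimensional space $Q$.
For $\chi=\theta\psi_W$, result (a) gives Hecke-equivariant injections
\begin{equation}\label{injections}
\Jacq_\B(H^n_\cl(K^\gp,\check W))^{\theta}
\hookrightarrow\Jacq_\B(V_{W\text{-}\lalg})^{\chi}
\hookrightarrow J^{\chi},
\end{equation}
and the cokernel of the first embeds in $Q^\chi$.
In particular $\scX$ contains every classical point.
It therefore contains $\Eig(n,K^\gp)$ as a closed subspace, which proves parts
1 and 2.

If $\chi$ has non-critical slope then $\chi\ne1$, so $Q^\chi=0$.
Together with (b), this shows that both maps in (\ref{injections}) are bijective.
Parts 3 and 4 now follow from (c), the sheaf being the restriction of $\scM$.
\qed

\section{Proof of Theorem \ref{mainA}}\label{mainAproof}

The symmetric space $X=\G(k_\infty)/K_\infty$ is contractible.
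Strong approximation gives $\G(\A_f)=\G(k)K_f$, and so
\begin{equation}\label{quotient}
Y(K_f)=\Gamma(K_f)\backslash X .
\end{equation}
This space is connected, so $H^0(Y(K_f),\Z/p^s)$ consists of the constants.
These are preserved by change of level and fixed by translation.
Passing to the limits gives the theorem. \qed

\section{Proof of Theorem \ref{mainB}}\label{mainBproof}

Write $C=\Cong(\G)$.
For a compact subgroup $K\subset\G(\A_f)$, let $\tilde K$ be its preimage in
$\tilde\G$; this is a profinite extension of $K$ by $C$.
All homomorphisms in this section are continuous.
We may replace $E$ by $\Q_p$, since both sides of the theorem commute with
finite extension of scalars.
We may also restrict attention to tame levels of the form
$\prod_{\gq\ne\gp}K_\gq$, since these are cofinal.

We shall use the following standard facts.
\begin{itemize}
\item[(F1)]
The group $\Gamma(K_f)$ is finitely generated (Theorem 4.2 of \cite{PR}).
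Its profinite completion is $\tilde K_f$, by the construction of $\tilde\G$.
\item[(F2)]
A compact open subgroup $K_\gq\subset\G(k_\gq)$ is a $q$-adic Lie group with
semi-simple Lie algebra. It has an open, torsion-free, pro-$q$ subgroup.
\item[(F3)]
Homomorphisms of $p$-adic Lie groups are analytic.
Every map between their Lie algebras that preserves brackets and is
$\Q_p$-linear is the derivative of a homomorphism defined on an open subgroup,
and any two such homomorphisms agree near the identity
(Chapter III, \S\S7--8 of \cite{bourbaki}).
An extension of one $p$-adic Lie group by another is a $p$-adic Lie group
(Theorem 9.7 of \cite{DDMS}).
\end{itemize}

\subsection{Two local lemmas}

\begin{lemma}\label{nochars}
For every compact open subgroup $K_\gq\subset\G(k_\gq)$, we have
$\Hom(K_\gq,\Q_p)=0$.
\end{lemma}

\begin{proof}
If $q\ne p$, a homomorphism to $\Q_p$ vanishes on an open pro-$q$ subgroup.
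If $q=p$, its derivative is zero because $\Lie(K_\gq)$ is perfect, so again it
vanishes on an open subgroup.
Its image is therefore finite, hence zero.
\end{proof}

\begin{lemma}\label{local}
Let $1\to Z\to P\to K_\gq\to1$ be a central extension of profinite groups, with
$Z=\Z_p$ and $K_\gq$ as above.
There is a unique homomorphism $\tau:P\to\Q_p$ which is the identity on $Z$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{nochars}.
For existence, we first find a closed subgroup $S\subset P$ which meets $Z$
trivially and has open image in $K_\gq$.

If $q\ne p$, take a Sylow pro-$q$ subgroup of $P$.
Its image is a Sylow pro-$q$ subgroup of $K_\gq$ (\S I.1.4 of \cite{serreCG}),
and so is open by (F2).
If $q=p$, then $P$ is a $p$-adic Lie group by (F3).
The surjection $\Lie(P)\to\Lie(K_\gq)$ has a section by Levi's theorem
(\S7.8 of \cite{weibel}), because its target is semi-simple.
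By (F3) this integrates to a homomorphic section over an open subgroup of
$K_\gq$, and we take $S$ to be the image of that section.

Now $U=Z\times S$ is an open subgroup of $P$.
Let $r:U\to Z$ be the projection, and let $t_1,\dots,t_m$ represent the cosets
$P/U$.
For $x\in P$ write $xt_i=t_{x(i)}u_i(x)$ with $u_i(x)\in U$, and put
\[
\tau(x)=\frac1m\sum_{i=1}^m r(u_i(x)).
\]
This is the transfer of $r$, divided by $m$.
It is continuous, and it is a homomorphism because
$u_i(xy)=u_{y(i)}(x)\,u_i(y)$.
For $z\in Z$ we have $u_i(z)=z$ for all $i$, since $z$ is central.
Hence $\tau(z)=z$.
\end{proof}

\subsection{The proof}

\emph{Step 1. Completed cohomology as a space of characters.}
Let $A=\Z/p^s$, and let $K_f=K_\gp K^\gp$ with $K_\gp$ torsion-free.
Then $\Gamma(K_f)$ is torsion-free, so by (\ref{quotient}) it is the fundamental
group of $Y(K_f)$.
By (F1),
\[
H^1(Y(K_f),A)=\Hom(\Gamma(K_f),A)=\Hom(\tilde K_f,A).
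\]
Explicitly, $\chi\in\Hom(\tilde K_f,A)$ corresponds to the covering
$\G(k)\backslash(X\times\tilde\G\times A)/\tilde K_f$, where $u\in\tilde K_f$
acts by $(x,h,a)\mapsto(x,hu,a-\chi(u))$.
Right translation by $\tilde g\in\tilde\G$ pulls this back to the covering
attached to $u\mapsto\chi(\tilde g^{-1}u\tilde g)$.
So the action of $\G(\A_f)$ on cohomology corresponds to conjugation of
characters.

As $K_\gp$ shrinks, the groups $\tilde K_f$ decrease to $\tilde K^\gp$.
Given $\chi\in\Hom(\tilde K^\gp,A)$, choose an open normal subgroup $N$ of one
of them such that $\chi$ vanishes on $N\cap\tilde K^\gp$.
Then $\chi$ extends, by zero on $N$, to the open subgroup $\tilde K^\gp N$.
Any two extensions of $\chi$ agree on an open subgroup containing $\tilde K^\gp$.
By compactness, every open subgroup containing $\tilde K^\gp$ contains one of
the $\tilde K_f$. Therefore
\[
\varinjlim_{K_\gp}H^1(Y(K_\gp K^\gp),A)=\Hom(\tilde K^\gp,A).
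\]
The inverse limit over $s$ is $\Hom(\tilde K^\gp,\Z_p)$.
Since $\tilde K^\gp$ is compact, inverting $p$ gives
\[
\tilde H^1(K^\gp,\Q_p)=\Hom(\tilde K^\gp,\Q_p).
\]
A character of $\tilde K^\gp$ is invariant under conjugation by $\tilde K^\gp$.
Restriction to $C$ thus defines a $\G(\A_f)$-equivariant map
\begin{equation}\label{res}
\tilde H^1(\G,\Q_p)=\varinjlim_{K^\gp}\Hom(\tilde K^\gp,\Q_p)
\longrightarrow\Hom(C,\Q_p)_\sm .
\end{equation}

\medskip
\emph{Step 2. The map (\ref{res}) is injective.}
A character of $\tilde K^\gp$ which vanishes on $C$ factors through
$\prod K_\gq$.
It vanishes on each factor by Lemma \ref{nochars}, and the factors generate a
dense subgroup.

\medskip
\emph{Step 3. The map (\ref{res}) is surjective.}
Let $\phi:C\to\Q_p$ be a non-zero character fixed by a tame level
$K=\prod_{\gq\ne\gp}K_\gq$.
After scaling, we may assume that $\phi(C)=\Z_p$.
The invariance of $\phi$ says that $P=\tilde K/\ker\phi$ is a central extension
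of $K$ by $Z=\Z_p$.
It suffices to split this extension over an open subgroup $K'\subset K$.
Indeed, the preimage of $K'$ in $P$ is then $Z\times K'$, and projection to $Z$
gives a character of $\tilde K'$ extending $\phi$.

Let $P_\gq\subset P$ be the preimage of $K_\gq$.
Let $\tau_\gq:P_\gq\to\Q_p$ be the character given by Lemma \ref{local}, and put
$L_\gq=\ker\tau_\gq$.
Since $L_\gq\cap Z=1$, the group $L_\gq$ maps isomorphically onto a subgroup
$K'_\gq\subset K_\gq$. We make three observations.

\begin{itemize}
\item[(i)]
\emph{The groups $L_\gq$ commute with one another.}
The subgroup $P_\gq$ is normal in $P$, and by uniqueness $\tau_\gq$ is invariant
under conjugation by $P$. So $L_\gq$ is normal in $P$.
For $\gq\ne\gq'$ it follows that
$[L_\gq,L_{\gq'}]\subset L_\gq\cap L_{\gq'}\subset L_\gq\cap Z=1$.

\item[(ii)]
\emph{The subgroup $K'=\prod K'_\gq$ is open in $K$.}
The quotient $K_\gq/K'_\gq\cong\tau_\gq(P_\gq)/\Z_p$ is a compact subgroup of
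$\Q_p/\Z_p$, and hence a finite $p$-group.
On the other hand, $K$ is topologically finitely generated by (F1), so
$\Hom(K,\Z/p)$ is finite.
For almost all $\gq$, therefore, $K_\gq$ has no non-trivial finite $p$-group as
a quotient. Call these primes \emph{good}; for them $K'_\gq=K_\gq$.

\item[(iii)]
\emph{Every open normal subgroup $N\subset P$ contains almost all the $L_\gq$.}
The image of $N$ in $K$ is open, so it contains $K_\gq$ for almost all $\gq$.
For such a prime, the image of $L_\gq$ in $P/N$ lies in the finite $p$-group
$ZN/N$.
If the prime is also good, then $L_\gq\cong K_\gq$ and this image is trivial.
\end{itemize}

By (i) and (iii), multiplication defines compatible homomorphisms
$\prod L_\gq\to P/N$ for all $N$.
In the limit we obtain a homomorphism
\[
K'\cong\prod_{\gq\ne\gp}L_\gq\longrightarrow\varprojlim_N P/N=P .
\]
Its composite with $P\to K$ is the identity on each $K'_\gq$, and hence on $K'$.
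By (ii), this is a splitting over an open subgroup of $K$, as required. \qed

\section{Some Examples}

\subsection{$\SL_2/\Q$}

Here $2\rho=\alpha$, so the trivial character lies exactly on the boundary of
the critical range.
The observation in \S\ref{eigenproof} becomes the familiar fact that
$U_p$-slope $1$ is critical in weight $2$.

\subsection{$\SL_r/k$ ($r\ge3$)}

The congruence kernel is finite for every number field $k$ \cite{BMS}.
Theorems \ref{crit2} and \ref{eigen} therefore give all four properties of
$\Eig(2,K^\gp)$.
Theorem 8 of \cite{hill} requires either that $\G(k)$ be cocompact in $\G(\A)$,
or that the third cohomology of the compact dual of $X$ vanish.
If $k$ has a complex place then neither condition holds, since the compact dual
has $\SU(r)$ as a factor and $H^3(\SU(r),\C)\ne0$.

\end{document}
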